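\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{A short proof of the packing theorem\\ for nearly optimal Ramsey $R(3,t)$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Warnke proved that all but an $\eps$-fraction of the edges of $K_n$ can be partitioned into $\Theta(\sqrt{n/\log n})$ triangle-free graphs, each with independence number at most $C_\eps\sqrt{n\log n}$. We give a short self-contained proof, in which the constant does not depend on~$\eps$. It applies only the union bound and Markov's inequality to a coloured version, due to Dunn and Liebenau, of the construction of Hefty, Horn, King and Pfender. The simplification comes from a deterministic lemma that counts pairs with a common neighbour in a few lines.

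A separate one-page argument shows that one can take $\eps=0$, as Guo and Warnke conjectured.
\end{abstract}

\section{Introduction}
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed in 1980 that every triangle-free graph on $n$ vertices has an independent set of size $\Omega(\sqrt{n\log n})$. In 1995 Kim~\cite{Kim} constructed graphs that attain this order of magnitude, and so established $R(3,t)=\Theta(t^2/\log t)$. His proof, like the later one of Bohman~\cite{Bohman}, follows a random process through many steps. In 2025 Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} started such a process from a blow-up of a random graph. Soon afterwards Hefty, Horn, King and Pfender~\cite{HHKP} removed the process altogether by overlaying two blow-ups, and with Harris~\cite{HHHKP} they then shortened the analysis.

The subject of this paper is the stronger theorem of Guo and Warnke~\cite{GW}, that $K_n$ can be almost entirely decomposed into such graphs. The original proof extends Kim's semi-random method to incomplete host graphs, and applies it $\Theta(\sqrt{n/\log n})$ times in succession.

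\subsection{Main result: packing and decomposing $K_n$}
We prove the main theorem of~\cite{GW} in the following form. It is slightly stronger than the original, in which $C$ and $D$ are both chosen in terms of~$\eps$.

\begin{theorem}\label{thm:main}
For every $D>0$ there is $C>0$ with the following property. If $\eps>0$ and $n\ge n_0(D,\eps)$, then $K_n$ has $\ceil{D\sqrt{n/\log n}}$ pairwise edge-disjoint triangle-free spanning subgraphs $G_c$ such that $\alpha(G_c)\le C\sqrt{n\log n}$ for all~$c$, and $\sum_c e(G_c)\ge(1-\eps)\binom n2$.
\end{theorem}

As explained in~\cite[Section~1.2]{GW}, this gives the bound $s_r(K_3)=O(r^2\log r)$ on the smallest minimum degree of $r$-Ramsey minimal graphs, conjectured by Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{Fox}.

Our proof leaves so few edges uncovered that they can be put back. This confirms the conjecture in~\cite[Section~1.1]{GW}, of which we know no earlier proof.

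\begin{theorem}\label{thm:exact}
There is $C>0$ such that, for all large $n$, the edges of $K_n$ can be partitioned into $\ceil{100\sqrt{n/\log n}}$ triangle-free spanning subgraphs, each with independence number at most $C\sqrt{n\log n}$.
\end{theorem}

\subsection{Main tool: counting pairs with a common neighbour}
The construction that we analyze is not new. The two blow-ups and the rule for deleting edges come from~\cite{HHKP}. Dunn and Liebenau~\cite[Theorem~1.7]{DL} obtained a packing from them by randomly colouring the two base graphs and resolving conflicts by coin tosses, and we do the same. Their theorem has good explicit constants, and is stated without the covering property. In Section~\ref{sec:ind} we follow~\cite{HHHKP} in passing to one large projection and exposing its pairs in order.

The hard step in this approach is to show that \emph{every} set of about $\sqrt{n\log n}$ vertices contains few pairs with a common neighbour in a blow-up. In~\cite{HHKP} and~\cite{HHHKP} the possible common neighbours are divided into four and three classes, respectively. These are handled by codegree estimates, a union bound over dense subgraphs, and McDiarmid's inequality. We replace all of this by the following lemma.

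\begin{lemma}\label{lem:pairs}
Let $\Gamma$ be a graph with at least $r$ vertices and maximum degree at most~$d$, such that $\sum_{x\in A}|N(x)\cap B|\le Lr$ for all $r$-sets $A,B\subseteq V(\Gamma)$. Let $I$ be a set of size $k=rs$, and let $\pi:I\to V(\Gamma)$ take each value at most $s$ times. Then there are at most $Ldsk$ pairs $\{u,v\}\subseteq I$ with $N(\pi(u))\cap N(\pi(v))\neq\emptyset$.
\end{lemma}

If each vertex is blown up by a power of~$n$, instead of a power of $\log n$, then the hypothesis holds with constant~$L$ by a first moment calculation. Polynomial blow-ups, and degree sums truncated at a constant, were used earlier by Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} for the Erd\H{o}s--Rogers problem; see the account in~\cite[Section~3]{DL}. Lemma~\ref{lem:pairs} is in the same spirit, but it needs one sparsity condition at one set size, and it applies directly to the blow-up.

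\subsection{Organization of the paper}
Section~\ref{sec:con} defines the construction and proves Lemma~\ref{lem:pairs}. Section~\ref{sec:analysis} completes the proof of Theorem~\ref{thm:main}; neither section uses any result from the literature. Section~\ref{sec:exact} is needed only for the exact decomposition. Logarithms are natural, $n$ is always large, and `whp' means with probability $1-o(1)$.

\subsection{Further results}
Other host graphs require no extra work. Call an $n$-vertex graph \emph{$(\xi,C_0)$-dense} if every set of $k\ge C_0\sqrt{n\log n}$ vertices spans at least $\xi k^2$ edges.

\begin{theorem}\label{thm:host}
For all $\xi,C_0,D>0$ there is $C>0$ such that the following holds for every $(\xi,C_0)$-dense graph $H$ on $n\ge n_0(\xi,C_0,D)$ vertices.
\begin{enumerate}
\item[(a)] $H$ has $\ceil{D\sqrt{n/\log n}}$ pairwise edge-disjoint triangle-free spanning subgraphs, each with independence number at most $C\sqrt{n\log n}$, which cover all but at most $n^{-1/7}e(H)$ edges of~$H$.
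\item[(b)] If $D=100$, then these subgraphs can be chosen to cover all edges of~$H$.
\end{enumerate}
\end{theorem}

Since $K_n$ is $(1/3,1)$-dense, Theorems~\ref{thm:main} and~\ref{thm:exact} are special cases. So is~\cite[Theorem~5]{GW}, whose host graphs are $(\xi/3,3C_0)$-dense by averaging. We neither use nor reprove the two-sided edge estimate~\cite[Theorem~4]{GW}, which is the main tool there.

\section{The construction: two randomly coloured blow-ups}\label{sec:con}
Fix $\xi,C_0,D>0$, and let $H$ be a $(\xi,C_0)$-dense graph on a set $V$ of $n$ vertices. Let $m:=\ceil{n^{5/6}}$, and let the number of colours be any integer $q=(D+o(1))\sqrt{n/\log n}$.

\subsection{Details of the construction}
Choose the following, independently and uniformly at random:
\begin{itemize}
\item two \emph{coordinates} $v_1,v_2\in[m]$ for each vertex $v\in V$;
\item two colours $\chi_1(xy),\chi_2(xy)\in[q]$ for each pair $xy$ of distinct elements of $[m]$;
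\item a \emph{type} in $\{1,2\}$ for each edge of $H$.
\end{itemize}
Let $\Gamma_{j,c}$ be the graph on $[m]$ formed by the pairs with $\chi_j(xy)=c$. An edge $uv$ of $H$ that has type~$j$ and satisfies $u_j\ne v_j$ receives the \emph{tentative colour} $\chi_j(u_jv_j)$. Call a pair $uv$ \emph{$(j,c)$-blocked} if
\begin{enumerate}
\item[(B1)] some vertex of $\Gamma_{3-j,c}$ is adjacent to both $u_{3-j}$ and $v_{3-j}$ (which may be equal), or
\item[(B2)] some vertex $z<\min\{u_j,v_j\}$ of $\Gamma_{j,c}$ is adjacent to both $u_j$ and $v_j$.
\end{enumerate}
An edge of type $j$ and tentative colour $c$ is put into $G_c$ unless it is $(j,c)$-blocked. This defines edge-disjoint spanning subgraphs $G_1,\dots,G_q$ of~$H$. The remaining edges of $H$ are called \emph{leftover}.

Each $G_c$ is triangle-free. Indeed, a triangle $uvw$ in $G_c$ would have two edges of the same type~$j$, say $uw$ and $vw$, so that $w_j$ is adjacent to $u_j$ and $v_j$ in $\Gamma_{j,c}$. If $uv$ has the other type, then (B1) excludes it from~$G_c$. If all three edges have type~$j$, then $u_j,v_j,w_j$ are distinct. By symmetry $w_j$ is the smallest, and then (B2) excludes~$uv$.

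\subsection{Definitions and parameters}
Set $s:=\ceil{3n/m}$ and $d:=\ceil{3m/q}$, so that $ds=(9+o(1))n/q$. Let $k=rs$ be the least multiple of $s$ with
\begin{equation}\label{eq:k}
k\ge\max\bigl\{C_0\sqrt{n\log n},\ \ 120ds/\xi,\ \ 8q(\log n)/\xi\bigr\}.
\end{equation}
Then $k=\Theta(\sqrt{n\log n})$, with constants depending only on $\xi,C_0,D$. The exponent $5/6$ was chosen so that
\begin{equation}\label{eq:small}
\text{each of}\quad nk/m^2,\quad r/q,\quad m/q^2\quad\text{equals}\quad n^{-1/6+o(1)}.
\end{equation}

\subsection{Main result for the construction}
Let $\cI$ be the event that $\alpha(G_c)<15k$ for all $c\in[q]$. Let $\cL$ be the event that at most $n^{-1/7}e(H)$ edges are leftover.

\begin{theorem}\label{thm:con}
Whp both $\cI$ and $\cL$ hold.
\end{theorem}

With $q=\ceil{D\sqrt{n/\log n}}$ this gives Theorem~\ref{thm:host}(a), and hence Theorem~\ref{thm:main}.

\subsection{Tools}
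If $X$ is binomial with parameters $N$ and $p$, where $Np\le\mu$, then for every integer $t\ge1$ the union bound gives
\begin{equation}\label{eq:tail}
\P(X\ge t)\le\binom Nt p^t\le(e\mu/t)^t .
\end{equation}
Apart from this we need only the counting lemma.

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
For $z\in V(\Gamma)$ let $X_z$ be the number of $v\in I$ with $\pi(v)\in N(z)$. Then $X_z\le ds$ and $\sum_zX_z\le dk$. Let $B$ consist of $r$ vertices with the largest values of $X_z$, and let $A$ consist of $r$ vertices with the most neighbours in~$B$. The weights $|\pi^{-1}(x)|$ are at most $s$ and sum to $rs$, so
\[
\sum_{z\in B}X_z=\sum_{x}|\pi^{-1}(x)|\cdot|N(x)\cap B|\le s\sum_{x\in A}|N(x)\cap B|\le Lk .
\]
By the choice of $B$, it follows that $X_z\le Lk/r=Ls$ for all $z\notin B$. The number of pairs in question is therefore at most
\[
\frac12\sum_{z\in B}X_z^2+\frac12\sum_{z\notin B}X_z^2\le\frac12\,ds\cdot Lk+\frac12\,Ls\cdot dk=Ldsk. \qedhere
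\]
\end{proof}

\section{Analyzing the construction}\label{sec:analysis}
Theorem~\ref{thm:con} is the combination of Lemmas~\ref{lem:I} and~\ref{lem:L} below. We begin with an auxiliary event.

\subsection{Event $\cN$: degrees and local sparsity}
Let $\cN$ be the event that the following hold for all $j\in\{1,2\}$ and $c\in[q]$.
\begin{enumerate}
\item[(N1)] For each $x\in[m]$, at most $s$ vertices $v\in V$ have $v_j=x$.
\item[(N2)] $\Gamma_{j,c}$ has maximum degree at most $d$.
\item[(N3)] For all $k$-sets $A,B\subseteq[m]$, fewer than $15k$ vertices $v\in V$ have $(v_1,v_2)\in A\times B$.
\item[(N4)] For all $r$-sets $A,B\subseteq[m]$, fewer than $15r$ edges of $\Gamma_{j,c}$ join a vertex of $A$ to a vertex of $B$.
\end{enumerate}

\begin{lemma}\label{lem:N}
Whp $\cN$ holds.
\end{lemma}
\begin{proof}
All four quantities are binomial. Their means are at most $s/3$, $d/3$, $nk^2/m^2$ and $r^2/q$, respectively. By~\eqref{eq:small}, the last two are at most $kn^{-1/7}$ and $rn^{-1/7}$. Since $s,d\ge n^{1/6}$, inequality~\eqref{eq:tail} and the union bound give
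\[
\P(\neg\cN)\le 2m\,(e/3)^{s}+2qm\,(e/3)^{d}+n^{2k}\,n^{-15k/7}+2q\,n^{2r}\,n^{-15r/7}=o(1). \qedhere
\]
\end{proof}

\subsection{Event $\cI$: independent sets}\label{sec:ind}
\begin{lemma}\label{lem:I}
Whp $\cI$ holds.
\end{lemma}
\begin{proof}
Fix $j$, $c$ and a $k$-set $I\subseteq V$. Call an edge of $H[I]$ a \emph{trial} if it is not $(j,c)$-blocked. A trial \emph{succeeds} if it has type $j$ and tentative colour~$c$, in which case it belongs to~$G_c$. Let $\cB_{j,c,I}$ be the event that $v\mapsto v_j$ is injective on $I$, there are at least $\xi k^2/2$ trials, and none succeeds.

To bound its probability, reveal $\chi_{3-j}$ and all coordinates; we may assume that $v\mapsto v_j$ is injective on~$I$. Then reveal the colours $\chi_j(xy)$, $x<y$, in lexicographic order of $(x,y)$. Each pair $xy$ equals $u_jv_j$ for at most one edge $uv$ of $H[I]$, and we reveal the type of $uv$ in the same step. Before this step all colours $\chi_j(zx)$ and $\chi_j(zy)$ with $z<x$ are known, so we already know whether $uv$ is a trial. Thus each trial succeeds with probability $1/(2q)$, conditionally on the past. Considering the first $\ceil{\xi k^2/2}$ trials and using~\eqref{eq:k}, we get
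\[
\P(\cB_{j,c,I})\le\Bigl(1-\frac1{2q}\Bigr)^{\xi k^2/2}\le e^{-\xi k^2/(4q)}\le n^{-2k}.
\]
There are at most $2qn^k$ triples $(j,c,I)$. So whp $\cN$ holds and no $\cB_{j,c,I}$ occurs, which we now assume.

Take any colour $c$ and any set of $15k$ vertices. By (N3), one of the two maps $v\mapsto v_j$ takes at least $k$ values on this set, and so is injective on a $k$-subset~$I$. By (N1), (N2) and (N4), Lemma~\ref{lem:pairs} applies with $L=30$ to each of the graphs $\Gamma_{i,c}$, $i\in\{1,2\}$, with $\pi(v)=v_i$. Hence at most $60dsk\le\xi k^2/2$ pairs in $I$ are $(j,c)$-blocked. As $H[I]$ has at least $\xi k^2$ edges, there are at least $\xi k^2/2$ trials. One of them succeeds, so $I$ contains an edge of~$G_c$.
\end{proof}

\subsection{Event $\cL$: leftover edges}
\begin{lemma}\label{lem:L}
Whp $\cL$ holds.
\end{lemma}
\begin{proof}
Fix an edge $uv$ of $H$. The probability that $u_1=v_1$ or $u_2=v_2$ is at most $2/m$. Otherwise, condition on the coordinates and on the type and tentative colour $c$ of~$uv$. The edge is leftover only if $\chi_j(u_jz)=\chi_j(v_jz)=c$ for some $j\in\{1,2\}$ and $z\in[m]\setminus\{u_j,v_j\}$, and this has probability at most $2m/q^2$. By~\eqref{eq:small}, the expected number of leftover edges is thus at most $n^{-1/6+o(1)}e(H)$. Markov's inequality gives the lemma.
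\end{proof}

This completes the proof of Theorem~\ref{thm:con}, and with it that of Theorem~\ref{thm:main}.

\section{Covering every edge}\label{sec:exact}
We now prove Theorem~\ref{thm:host}(b) by recolouring the leftover edges. Two standard tools are needed.
\begin{itemize}
\item \emph{McDiarmid's inequality}~\cite[Lemma~1.2]{McD}. Let $X$ be a function of at most $N$ independent random variables, such that changing any one of them changes $X$ by at most~$b$. Then for $t>0$, each of $\P(X\ge\E X+t)$ and $\P(X\le\E X-t)$ is at most $\exp(-2t^2/(Nb^2))$.
\item \emph{The Lov\'asz Local Lemma}~\cite[Corollary~5.1.2]{AS}. Consider finitely many events, each of probability at most~$p$ and each mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\le1$, then with positive probability none of them occurs.
\end{itemize}
In the construction of Section~\ref{sec:con}, call a pair $uv$ of vertices \emph{separated} if $u_1\ne v_1$ and $u_2\ne v_2$. Call a colour $c$ \emph{free} for $uv$ if there is no vertex $w$ such that $uw$ and $vw$ are both edges of tentative colour~$c$. Here $uv$ need not be an edge of~$H$.

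\begin{lemma}\label{lem:free}
If $D=100/3$, then whp
\begin{enumerate}
\item[(i)] every vertex lies in at most $n^{0.9}$ leftover edges, and
\item[(ii)] every separated pair has at least $n^{0.48}$ free colours.
\end{enumerate}
\end{lemma}

We first show how the lemma is applied.

\begin{proof}[Proof of Theorem~\ref{thm:host}(b)]
Assign each edge of $H$ independently and uniformly to one of three graphs $H^1,H^2,H^3$. By McDiarmid's inequality, a set of $\ell\ge C_0\sqrt{n\log n}$ vertices spans fewer than $\xi\ell^2/4$ edges of $H^i$ with probability at most $e^{-\xi\ell^2/72}\le n^{-2\ell}$. So we can fix a partition in which each $H^i$ is $(\xi/4,C_0)$-dense.

Split the $\ceil{100\sqrt{n/\log n}}$ colours into three palettes whose sizes differ by at most one. Run the construction independently on each $H^i$, using the $i$th palette. A given pair is separated in none of the three runs with probability at most $(2/m)^3=o(n^{-2})$. We can therefore fix an outcome in which every pair is separated in some run, and in which $\cI$ and the conclusions of Lemma~\ref{lem:free} hold in all three runs.

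Each leftover edge now has a list of at least $n^{0.48}$ colours, namely its free colours in a run that separates it. Give each leftover edge a uniformly random colour from its list, independently, and add it to the corresponding graph~$G_c$. Adding edges does not increase independence numbers, so it remains to avoid monochromatic triangles.

A triangle with no leftover edge is not monochromatic. Neither is a triangle with exactly one, by the definition of free colours. Any other triangle of $H$ is monochromatic with probability at most $n^{-0.96}$. Every vertex lies in at most $3n^{0.9}$ leftover edges, so each leftover edge lies in at most $6n^{0.9}$ of these triangles. Hence each of them shares a leftover edge with at most $18n^{0.9}$ others. Since $en^{-0.96}(18n^{0.9}+1)\le1$, the Local Lemma gives a colouring with no monochromatic triangle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
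Fix a vertex $u$. Reveal all coordinates, all types, and the colours $\chi_j(u_jz)$ for $j\in\{1,2\}$ and $z\ne u_j$. This determines the tentative colours of the edges at~$u$. Suppose that (N1) holds and that $u_j$ has degree at most $d$ in every $\Gamma_{j,c}$; both are implied by~$\cN$. We show that (i) fails at~$u$, and that (ii) fails for a given pair~$uv$, each with conditional probability at most $\exp(-n^{0.1})$. Lemma~\ref{lem:N} and a union bound then finish the proof.

For (i), note that at most $2s$ pairs $uv$ are not separated. A separated edge $uv$ of tentative colour $c$ is leftover only if $\chi_j(v_jz)=c$ for some $j$ and some neighbour $z\ne v_j$ of $u_j$ in $\Gamma_{j,c}$. This condition involves at most $2d$ colours, all unrevealed. Let $Y$ count the separated edges $uv$ that satisfy it, so that $\E Y\le2nd/q=n^{5/6+o(1)}$. The variable $Y$ depends on at most $2nd$ colours. Changing one colour $\chi_j(yz)$ affects only vertices $v$ with $v_j\in\{y,z\}$, of which there are at most~$2s$. As $nds^2=n^{5/3+o(1)}$, McDiarmid's inequality gives
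\[
\P(Y+2s>n^{0.9})\le\P(Y\ge\E Y+n^{0.9}/2)\le\exp\bigl(-n^{1.8}/(16nds^2)\bigr)\le\exp(-n^{0.1}).
\]

For (ii), let $uv$ be separated, and let $F$ be its number of free colours. The only revealed colours of the form $\chi_j(v_jz)$ are $\chi_1(u_1v_1)$ and $\chi_2(u_2v_2)$; let $c$ differ from both. At most $2ds$ edges $uw$ have tentative colour~$c$. So $c$ is free provided that at most $2ds$ specified unrevealed colours $\chi_j(v_jw_j)$ all differ from~$c$. Since $2ds/q=(18/D^2+o(1))\log n=(0.0162+o(1))\log n$, we obtain
\[
\E F\ge(q-2)(1-1/q)^{2ds}=n^{0.4838+o(1)}\ge2n^{0.48}.
\]
Moreover, $F$ is a function of at most $2m$ unrevealed colours $\chi_j(v_jz)$. Changing one of them from $c$ to $c'$ can only make $c$ free and make $c'$ non-free, so it changes $F$ by at most one. McDiarmid's inequality gives $\P(F<n^{0.48})\le\exp(-n^{0.96}/m)\le\exp(-n^{0.1})$.
\end{proof}

\end{document}
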